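\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vodd}{\mathrm{Vol}_{\rm odd}}

\begin{document}
\title{Convex Bodies and Rational Polytopes:\\ Odd Compression Ratio and Odd Space Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a convex body $K\subset\R^d$ tiles space by translations if and only if every odd-sized family of its translates covers a set of volume at least $|K|$ an odd number of times.

We also prove that every rational polytope, convex or not and of any dimension, has a periodic family of translates that covers almost every point an odd number of times. It follows that the volume oddly covered by an odd number of its translates is bounded away from $0$. For convex polytopes without parallel edges, such a bound exists only when the polytope is affinely equivalent to a rational one.
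\end{abstract}

\section{Introduction}
This paper concerns the following two questions.

{\em Take an odd number of translates of a compact set $X\subset\R^d$, and keep the points that lie in an odd number of them. For which $X$ is the resulting set always at least as large as $X$? For which $X$ is its volume at least bounded away from $0$?}

The infimum of this volume is the {\em odd volume} $\Vodd(X)$. The {\em odd compression ratio} is the affine invariant $\alpha^\circ(X)=\Vodd(X)/|X|\in[0,1]$, where $|X|>0$ is the volume of $X$. So the questions ask when $\alpha^\circ(X)=1$ and when $\alpha^\circ(X)>0$.

The subject began with Rabinovich's observation that $\alpha^\circ=1$ for a cube. The same holds for the other translational tiles~\cite{PR}. Pinchasi~\cite{P14} showed that $\alpha^\circ=\frac12$ for a triangle, and treated trapezoids as well. For the disc the value $1$ was conjectured, and special cases were studied in~\cite{P23,CP}. Steinerberger~\cite{St} recently refuted the conjecture with seven unit discs whose odd area, evaluated numerically, is about $3.108$.

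On the second question, Oren, Pak and Pinchasi~\cite{OPP} found a union of two squares with $\alpha^\circ=0$, and proved positivity for finite unions of grid cells. Pinchasi and Rabinovich~\cite{PR} proved positivity for all rational polygons by constructing {\em odd covers} of the plane. They left higher dimensions open.

Our main result, Theorem~\ref{thm:main}, settles the first question for all convex bodies in all dimensions:

{\em A convex body $K\subset\R^d$ has $\alpha^\circ(K)=1$ if and only if it tiles $\R^d$ by translations.}

Our second result, Theorem~\ref{thm:rational}, solves the higher-dimensional problem of~\cite{PR}:

{\em Every rational polytope $X\subset\R^d$, not necessarily convex, admits a periodic odd cover of $\R^d$. In particular, $\alpha^\circ(X)>0$.}

Theorem~\ref{thm:converse} gives the converse, up to affine equivalence, for convex polytopes with no two parallel edges. Some assumption of this kind is needed. In fact, there is a convex body in $\R^3$ that has an odd cover and is not a polytope.

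Several ideas come from elsewhere. The use of odd covers for lower bounds is due to~\cite{OPP,PR}, and Lemmas~\ref{lem:periodize} and~\ref{lem:raise} grew out of the stable weightings and stripe patterns of~\cite{PR}. Our flag boundaries are mod $2$ versions of Hadwiger's flag functionals, which Lev and Liu~\cite{LL} applied to multiple tilings. Section~\ref{sec:blinds} adapts the Venetian blind construction, used for lines by Falconer~\cite{F} and for curves by Chang and Cs\"ornyei~\cite{CC}; see also~\cite{D,CDK}. Finally, as in the work of Lev and Matolcsi~\cite{LM} on spectral convex bodies, we reach a tiling by verifying the Venkov--McMullen conditions one by one.

\section{Preliminaries}
We write $|X|$ for volume, in the dimension indicated by the context, and $\#Z$ for cardinality. The closed ball of radius $r$ about the origin is $B_r$, and $\HH^k$ is $k$-dimensional Hausdorff measure. Identities involving $\oplus$ or $*$ are understood up to null sets.

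\subsection{Sums Modulo 2}
The symbol $\oplus$ denotes symmetric difference. The set $X*Z$ consists of the points having an odd number of representations $x+z$ with $x\in X$, $z\in Z$. It is used only when the number of representations is finite. This operation is commutative and associative, and distributes over $\oplus$. Put
\[
\Delta_vX=X\oplus(X+v).
\]
The operators $\Delta_v$ commute, and $\Delta_v^2=\Delta_{2v}$.

\subsection{Odd Covers and Even Sums}
A set $Z$ is {\em periodic} if it is a finite union of cosets of a full-rank lattice. If in addition $X*Z=\R^d$, the translates $\{X+z\}_{z\in Z}$ form a {\em periodic odd cover}.

\begin{lemma}[\cite{OPP,PR}]\label{lem:cover}
If $X*Z=\R^d$, where $Z$ is periodic with $\sigma$ points per unit volume, then $\Vodd(X)\ge1/\sigma$.
\end{lemma}
\begin{proof}
If $\#U$ is odd, then $(X*U)*Z=\R^d*U=\R^d$. So the translates of $X*U$ by $Z$ cover space, and $\sigma|X*U|\ge1$.
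\end{proof}

The measurable sets of finite volume form a group $\mathcal L$ under $\oplus$, with the metric $|Y\oplus Y'|$. Let $\E(X)$ be the closure in $\mathcal L$ of $\{X*Z:\#Z\text{ even}\}$. It is a translation-invariant subgroup, and
\[
\Vodd(X)=\inf_{Y\in\E(X)}|X\oplus Y| .
\]
Call $X$ {\em incompressible} if $\alpha^\circ(X)=1$. Equivalently,
\begin{equation}\label{eq:half}
|Y\cap X|\le|Y\setminus X|\qquad\text{for all }Y\in\E(X).
\end{equation}

\subsection{Chains and Flags}
Let $W$ be a $k$-dimensional linear subspace. A {\em $W$-chain} is a locally finite $\oplus$-sum of $k$-dimensional convex polytopes parallel to $W$, taken up to $\HH^k$-null sets. For $k=0$ this is a locally finite set of points. A chain is {\em finite} if the sum can be taken finite.

Given a $W$-chain $c$ and a hyperplane $W'$ of $W$, replace each polytope of $c$ by the sum of its facets parallel to $W'$. The result is a $W'$-chain $\partial_{W'}c$. It depends only on $c$. Indeed, a generic point of a flat parallel to $W'$ belongs to it exactly when the indicator of $c$ jumps as we cross the flat at this point, moving parallel to $W$. The operator $\partial_{W'}$ is additive and commutes with translations. Counting the jumps along a generic segment gives:

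\begin{observation}\label{obs:jumps}
Let $c$ be a $W$-chain.
\begin{enumerate}
\item If $\partial_{W'}c=\emptyset$ for all hyperplanes $W'$ of $W$, then $c$ is a union of translates of $W$.
\item For $v\in W$ we have $\Delta_vc=\bigoplus_{W'\not\ni v}(\partial_{W'}c)*[0,v]$.
\end{enumerate}
\end{observation}

A {\em $k$-flag} $\Phi$ is a sequence $\R^d=W_d\supset W_{d-1}\supset\dots\supset W_k$ of linear subspaces with $\dim W_j=j$. We say that $\Phi$ {\em ends at} $W_k$, and put $\partial_\Phi=\partial_{W_k}\cdots\partial_{W_{d-1}}$. For $k=d$ this is the identity. For a convex polytope $P$, the chain $\partial_\Phi P$ is the sum of the faces $F_k$ over all sequences of faces $P=F_d\supset\dots\supset F_k$ in which $F_j$ has dimension $j$ and is parallel to $W_j$.

\subsection{Facts About Convex Bodies}
A convex body $K$ is a compact convex set with nonempty interior. Let $h_K$ be its support function and $S_K$ its surface area measure, so that $\int h_K\,dS_K=d|K|$. Put
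\[
\kappa(K)=\int\big(h_K(-u)-h_K(u)\big)\,dS_K(u).
\]
We use the following classical results. For the first three see~\cite{Sch}.
\begin{itemize}
\item[(C1)] (Minkowski's inequality for $K$ and $-K$.) We have $\kappa(K)\ge0$, with equality only if $K$ is centrally symmetric.
\item[(C2)] (Aleksandrov's variational lemma.) If $0\in\operatorname{int}K$, then, as $\delta\downarrow0$,
\[
|\{x:x-\delta K\subset K\}|=|K|-\delta\int h_K(-u)\,dS_K(u)+o(\delta).
\]
\item[(C3)] $\HH^{d-1}$-almost every point of $\partial K$ is {\em regular}, that is, has a unique outer unit normal.
\item[(C4)] (Venkov~\cite{V}, McMullen~\cite{M}.) Let $P$ be a centrally symmetric convex polytope with centrally symmetric facets. The {\em belt} of a $(d-2)$-face is the set of facets parallel to that face. If every belt has $4$ or $6$ facets, then $P$ tiles by the translations of a lattice. Conversely, every convex body that tiles by translations is such a polytope.
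\end{itemize}

\section{Odd Covers by Rational Polytopes}
\begin{theorem}\label{thm:rational}
Let $X\subset\R^d$ be a nonempty finite union of $d$-dimensional convex polytopes with rational vertices. Then $X*Z=\R^d$ for some periodic set $Z$. Consequently, $\alpha^\circ(X)>0$.
\end{theorem}

By inclusion--exclusion and scaling, we may assume that $X$ is a finite $\oplus$-sum of convex polytopes with integer vertices. Then $\partial_\Phi X$ is nonempty for only finitely many flags $\Phi$, and these consist of rational subspaces. If $\Phi$ ends at $W$, then $\partial_\Phi X\subset\Z^d+W$.

Call a set $Z$ {\em dyadic} if it is contained in $2^{-r}\Z^d$ and invariant under $2^s\Z^d$ for some integers $r,s\ge0$. The {\em order} of a nonempty $\R^d$-chain $g$ is the least $k$ such that $\partial_\Phi g\ne\emptyset$ for some $k$-flag $\Phi$. Our plan is to raise the order of $X*Z$ until it reaches $d$.

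\begin{lemma}\label{lem:periodize}
Let $\Lambda$ be a lattice, and let $g$ be a nonempty $\R^d$-chain invariant under $2^s\Lambda$. Then $g*U$ is nonempty and $\Lambda$-invariant for some finite $U\subset\Lambda$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_d$ be a basis of $\Lambda$. Since $\Delta_{b_1}^{2^s}g=\Delta_{2^sb_1}g=\emptyset$, there is a largest $j\ge0$ with $\Delta_{b_1}^jg\neq\emptyset$. This chain is invariant under $b_1$. Repeat with $b_2,\dots,b_d$. The invariances already obtained are preserved, because the operators commute.
\end{proof}

\begin{lemma}\label{lem:raise}
Suppose that $Z$ is dyadic and that $X*Z$ is nonempty, of order $k<d$. Then there is a dyadic $Z'$ such that $X*Z'$ is nonempty, of order greater than $k$.
\end{lemma}
\begin{proof}
Write $g=X*Z$. For every $k$-flag $\Phi$, the chain $\partial_\Phi g=(\partial_\Phi X)*Z$ is a union of translates of the space at which $\Phi$ ends. This follows from Observation~\ref{obs:jumps}(1), and is trivial if $k=0$. Let $W,W^1,\dots,W^m$ be the distinct spaces at which the $k$-flags with $\partial_\Phi g\neq\emptyset$ end. Fix one such flag $\Phi_0$ ending at $W$.

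We first dispose of $W^1,\dots,W^m$. The translates of $W$ that make up $\partial_{\Phi_0}g$ are uniformly separated, since $W$ is rational and $Z$ is dyadic. Choose $w\in W^1\setminus W$ with dyadic rational coordinates, shorter than this separation. Then $\Delta_w\partial_{\Phi_0}g\ne\emptyset$, while $\Delta_w\partial_\Phi g=\emptyset$ for every $\Phi$ ending at $W^1$. Replace $g$ by $\Delta_wg$, and repeat with $W^2,\dots,W^m$. We obtain a nonempty chain $X*Z_1$, with $Z_1$ dyadic.

Choose $\Lambda=2^{-r}\Z^d$, with $r\ge0$, containing $Z_1$. Lemma~\ref{lem:periodize} gives a dyadic $Z'\subset\Lambda$ such that $g'=X*Z'$ is nonempty and $\Lambda$-invariant. All our operations commute with the $\partial_\Phi$. Thus $g'$ has order at least $k$, and $\partial_\Phi g'=\emptyset$ for every $k$-flag not ending at $W$.

Suppose that $\partial_\Psi g'\neq\emptyset$ for a $k$-flag $\Psi=(\dots\supset W'\supset W)$. This chain is a $\Lambda$-invariant union of translates of $W$, and it lies in $\Lambda+W$. Hence it equals $\Lambda+W$. Let $\Psi'$ be $\Psi$ without its last term, and let $c$ be the part of $\partial_{\Psi'}g'$ lying in the subspace $W'$. Since $W$ and $W'$ are rational,
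\[
\partial_Wc=(\Lambda\cap W')+W=\Z b+W
\]
for some $b\in(\Lambda\cap W')\setminus W$. Moreover, $\partial_{W''}c=\emptyset$ for every other hyperplane $W''$ of $W'$. By Observation~\ref{obs:jumps}(1), $c$ is the stripe pattern $2\Z b+[0,b]+W$ or its complement in $W'$. In either case $c+b\ne c$, contrary to the $\Lambda$-invariance of $g'$. So the order of $g'$ exceeds $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Start with $Z=2^s\Z^d$, where $2^s>\operatorname{diam}X$, so that $X*Z\ne\emptyset$. At most $d$ applications of Lemma~\ref{lem:raise} produce a nonempty chain $X*Z'$ of order $d$. By Observation~\ref{obs:jumps}(1) it equals $\R^d$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

The construction is effective. Unlike the planar construction of~\cite{PR}, however, it does not bound the number of points of $Z'$ per unit volume in terms of the number of faces alone.

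Odd covers are not confined to polytopes. Let $T=\operatorname{conv}\{0,e_1,e_2\}\subset\R^3$, let $D$ be a disc of diameter $1$ in the plane spanned by $e_1$ and $e_3$, and put $K=T+D$. Every horizontal section of $K$ is a translate of $T\oplus\Pi$, where $\Pi=[e_1,e_2]+[0,re_1]$ for some $r\ge0$. A generic translate of $T$ in the plane contains $1$ or $3$ points of $\frac12\Z^2$, so $T*\frac12\Z^2=\R^2$. Also $\Pi*\frac12\Z^2=\emptyset$, because the two halves of $\Pi$ differ by the vector $\frac12(e_2-e_1)$. Since $K$ has height $1$, we get $K*(\frac12\Z^2\times\Z)=\R^3$.

\section{The Flag Lemma}
Upper bounds on the odd volume require a supply of members of $\E(P)$. The next lemma shows that the faces belonging to a single flag can be separated from all the others.

\begin{lemma}\label{lem:flag}
Let $P\subset\R^d$ be a convex polytope, and let $\Phi$ be a $k$-flag ending at $W_k$, with $k<d$. Let $N$ be a subspace complementary to $W_k$. Then $(\partial_\Phi P)*B\in\E(P)$ for every $B\subset N$ of finite $(d-k)$-dimensional measure.
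\end{lemma}

\begin{claim}\label{cl:step}
Let $c$ be a finite $W$-chain, $W'$ a hyperplane of $W$, and $u\in W\setminus W'$. Then $(\partial_{W'}c)*[0,u]$ is a limit, in $(\dim W)$-dimensional measure, of chains $c*Z$ with $\#Z$ even.
\end{claim}
\begin{proof}
Let $W^1,\dots,W^m$ be the hyperplanes of $W$, other than $W'$, with $\partial_{W^j}c\ne\emptyset$. Choose $u_j\in W^j$ with $u_j-2^{j-1}u\in W'$. For a large integer $M$ put $\delta=1/(2^mM)$ and $\Delta=\Delta_{\delta u_m}\cdots\Delta_{\delta u_1}$. Apply $\Delta$ to the expression for $\Delta_{\delta u}c$ in Observation~\ref{obs:jumps}(2).

A prism of height $O(\delta)$ over a fixed polytope changes by a set of measure $O(\delta^2)$ when it is translated by $O(\delta)$ parallel to its base. So the factor $\Delta_{\delta u_j}$ reduces the term of $W^j$ to measure $O(\delta^2)$. For the same reason, in the term of $W'$ we may replace $u_j$ by $2^{j-1}u$, with an error of measure $O(\delta^2)$. Each factor of $\Delta$ then doubles the height of the prisms. Thus, up to a set of measure $O(M^{-2})$,
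\[
\Delta\Delta_{\delta u}c=(\partial_{W'}c)*[0,2^m\delta u]=(\partial_{W'}c)*[0,u/M].
\]
Summing the translates by $iu/M$, $0\le i<M$, gives $(\partial_{W'}c)*[0,u]$ up to measure $O(1/M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flag}]
We use downward induction on $k$. Let $\Phi'$ be $\Phi$ without its last term, and put $c=\partial_{\Phi'}P$. Write $N=\R u+N'$, where $\R u=N\cap W_{k+1}$ and $N'$ is complementary to $W_{k+1}$. Let $\Pi$ be a parallelepiped in $N'$, or a point if $k=d-1$.

If $\#Z$ is even, then $(c*Z)*\Pi\in\E(P)$. This holds by definition when $k=d-1$, and by induction otherwise. For finite $W_{k+1}$-chains $c'$ we have $|c'*\Pi|\le C_\Pi\HH^{k+1}(c')$. Claim~\ref{cl:step} therefore gives
\[
(\partial_\Phi P)*([0,tu]+\Pi)\in\E(P)\qquad\text{for all }t>0 .
\]
Finite sums of translates of such parallelepipeds approximate $B$ in measure, and the lemma follows.
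\end{proof}

The case $k=0$ already yields a converse to Theorem~\ref{thm:rational}.

\begin{theorem}\label{thm:converse}
For a convex polytope $P\subset\R^d$ with no two parallel edges, the following are equivalent:
\begin{enumerate}
\item $\alpha^\circ(P)>0$;
\item $P$ admits a periodic odd cover of $\R^d$;
\item $P$ is affinely equivalent to a rational polytope.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (3) implies (2), and that (2) implies (1). Assume (1). Let $\Gamma$ be the set of vectors $v$ such that $\Delta_vB\in\E(P)$ for all $B\in\mathcal L$. It is a closed subgroup of $\R^d$.

Let $[a,b]$ be an edge of $P$. Extend it to a maximal sequence of nested faces, and let $\Phi$ be the $0$-flag of their directions. A sequence of faces with these directions is determined by its edge and its vertex, and no other edge is parallel to $[a,b]$. Hence $\partial_\Phi P=\{a,b\}$, and Lemma~\ref{lem:flag} gives $b-a\in\Gamma$. So $\Gamma$ contains all differences of vertices of $P$.

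If $\Gamma$ is discrete, it is a lattice, and (3) holds. Otherwise $\Gamma$ contains a line $\R u$. A parallelepiped with an edge parallel to $u$ has the form $\Delta_{tu}B$, where $B$ is one half of it, so it belongs to $\E(P)$. Such parallelepipeds generate a dense subgroup of $\mathcal L$. Hence $P\in\E(P)$ and $\alpha^\circ(P)=0$, contrary to (1).
\end{proof}

\section{Incompressible Bodies: A Special Case}
From now on $d\ge2$. In this section we prove the main theorem for polytopes. The first two lemmas hold for all convex bodies. The first of them replaces sums modulo $2$ by ordinary unions.

\begin{lemma}\label{lem:union}
If a convex body $K$ is incompressible, then for every compact set $A$,
\[
|(\partial K+A)\cap K|\le|(\partial K+A)\setminus K| .
\]
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_m\in\E(K)$. The $\oplus$-sum of a uniformly random subfamily contains each point of $\bigcup Y_i$ with probability $\frac12$, and contains no other point. Taking expectations in~(\ref{eq:half}) shows that $\bigcup Y_i$ satisfies the inequality in~(\ref{eq:half}). By monotone convergence, so does every countable union of members of $\E(K)$.

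For an open ball $B$, the set $\partial K+B$ is the union of the sets $(K+z)\oplus(K+z')$ over rational $z,z'\in B$. This proves the assertion for bounded open $A$. For compact $A$, apply it to open neighborhoods decreasing to $A$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
An incompressible convex body is centrally symmetric.
\end{lemma}
\begin{proof}
Assume that $0\in\operatorname{int}K$, and take $A=\delta K$. The set $\partial K+A$ lies in $(1+\delta)K$. It contains every $x\in K$ with $x-\delta K\not\subset K$. By Lemma~\ref{lem:union} and (C2),
\[
\delta\int h_K(-u)\,dS_K(u)\le\delta d|K|+o(\delta).
\]
Thus $\kappa(K)\le0$, and (C1) applies.
\end{proof}

\begin{theorem}\label{thm:polytope}
An incompressible convex polytope $P$ tiles $\R^d$ by translations.
\end{theorem}

By Lemma~\ref{lem:symmetric} and (C4), it suffices to prove the next two claims.

\begin{claim}
Every facet of $P$ is centrally symmetric.
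\end{claim}
\begin{proof}
We may assume $d\ge3$. Choose affine coordinates in which the given facet is $G\times\{0\}$ and the center of $P$ is $(0,\frac12)$. The opposite facet is then $(-G)\times\{1\}$. The section $P_t\subset\R^{d-1}$ of $P$ at height $t\in(0,1)$ contains $(1-t)G+t(-G)$.

For a unit vector $n\in\R^{d-1}$, put $\lambda(n)=h_G(-n)-h_G(n)$. Since $\lambda(-n)=-\lambda(n)$, the vector $v_W=\lambda(n)n$ depends only on the hyperplane $W=n^\perp$ of $\R^{d-1}$. For small $t>0$ define
\[
A_t=G\oplus\bigoplus_W(\partial_WG)*[0,tv_W],\qquad
A'_t=(-G)\oplus\bigoplus_W\big(\partial_W(-G)\big)*[0,tv_W].
\]
Apply Lemma~\ref{lem:flag} to the flags $\R^d\supset\R^{d-1}$ and $\R^d\supset\R^{d-1}\supset W$. It shows that $(A_t\times I)\oplus(A_t'\times(1+I))\in\E(P)$ for every bounded interval $I$. Let $I$ shrink to $t$. The second summand lies above $P$, so~(\ref{eq:half}) gives
\begin{equation}\label{eq:slices}
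|A_t\cap P_t|\le|A_t\setminus P_t|+|A_t'|.
\end{equation}

Discard the points within distance $Ct$ of the $(d-3)$-faces of $G$ and $-G$, where $C$ is a large constant. These have measure $O(t^2)$. On the remaining set, $A_t$ is obtained from $G$ by moving each facet $R$, with outer normal $n$, outward by the signed distance $t\lambda(n)$. Likewise, $A_t'$ is obtained from $-G$ by moving the facet $-R$ outward by $t\lambda(-n)=-t\lambda(n)$. Therefore
\[
|A_t|=|G|+t\kappa(G)+O(t^2),\qquad |A'_t|=|G|-t\kappa(G)+O(t^2).
\]
Next, let $v\in-G$ maximize $\ip{\cdot}{n}$. The polytope $(1-t)G+tv$ lies in $P_t$, its facets are within $O(t)$ of those of $G$, and its facet with normal $n$ is at level $h_G(n)+t\lambda(n)$. So it contains the remaining points of $A_t$ that are within $O(t)$ of $R$, as well as the points deep inside $G$. Hence $|A_t\setminus P_t|=O(t^2)$. Now~(\ref{eq:slices}) yields $\kappa(G)\le0$, and $G$ is centrally symmetric by (C1).
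\end{proof}

\begin{claim}
No belt of $P$ has more than $6$ facets.
\end{claim}
\begin{proof}
Let $P=-P$, and let $W$ be the direction of a $(d-2)$-face. The projection $\bar P$ of $P$ to the plane $W^\perp$ is a polygon with vertices $v_0,\dots,v_{2q-1}$ in counterclockwise order, where $v_{i+q}=-v_i$. Since the facets are centrally symmetric, the faces $R_i$ over the vertices $v_i$ are $(d-2)$-faces, each a reflection of the preceding one. In particular they have equal $(d-2)$-volumes. The faces $F_i$ over the edges $[v_i,v_{i+1}]$ form the belt. Suppose that $q\ge4$.

We first modify $P$ without changing its volume. We have $F_q=F_0+\tau$ for some vector $\tau$. For $0<\delta<1$, the prism $F_0+[0,\delta\tau]$ lies in $P$, and the prism $F_q+[0,\delta\tau]$ lies outside the interior of $P$. Let $S$ be obtained from $P$ by removing the first and adding the second. Then $|S|=|P|$, and $S\oplus P\in\E(P)$ by Lemma~\ref{lem:flag}.

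Put $e_i=v_{i+1}-v_i$ and measure angles from $e_0$. The vectors $e_1,\dots,e_{q-1}$ have angles $0<\theta_1<\dots<\theta_{q-1}<\pi$. The projection of $\tau$ is $\bar\tau=e_1+\dots+e_{q-1}$, and its angle $\theta$ lies strictly between $\theta_1$ and $\theta_{q-1}$. Choose a small disc $B\subset W^\perp$, close to the origin, all of whose points have angles strictly between $\max(\theta,\theta_{q-2})$ and $\theta_{q-1}$. Each $y\in B$ can then be written as $y=s\bar\tau-re_0$ with $0<s<1$ and $r>0$.

Let $y\in B$, and let $x$ be a relative interior point of $R_0$, $R_q$ or $R_2$. We claim that $x+\delta y\in S$ for all sufficiently small $\delta$.
\begin{itemize}
\item Near $x\in R_0$, the polytope $P$ is the wedge over the angles $[0,\theta_{q-1}]$, so $x+\delta y\in P$. This point is not in the removed prism, because $r>0$.
\item For $x\in R_q$, write $y=s\tau+y'$. The vector $y'$ is parallel to $F_q$ and projects to $re_q$. So $x+\delta y'\in F_q$, and $x+\delta y$ is in the added prism.
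\item Near $x\in R_2$, the set $S$ coincides with $P$, which is the wedge over the angles $[\theta_2,\theta_1+\pi]$. This range contains the angle of $y$, since $\theta_2\le\theta_{q-2}$.
\end{itemize}

The $(d-2)$-flag given by the direction of $F_i$ and by $W$ has $\partial_\Phi P=R_i\oplus R_{i+1}\oplus R_{q+i}\oplus R_{q+i+1}$. Adding these for $i=0,1$ and applying Lemma~\ref{lem:flag}, we get
\[
Y=(R_0\oplus R_2\oplus R_q\oplus R_{q+2})*\delta B\in\E(P).
\]
For small $\delta$, the set $Y$ consists of four disjoint pieces of equal volume. By dominated convergence, three of them lie in $S$ up to a fraction $o(1)$ of their volume. Hence $|S\oplus Y|<|S|=|P|$ for small $\delta$, and $P$ is not incompressible.
\end{proof}

\section{A Lemma About Translates of a Convex Surface}\label{sec:blinds}
A general convex body has no flags to work with. Instead, we choose the set $A$ in Lemma~\ref{lem:union} so that only two opposite faces contribute to $\partial K+A$. For a unit vector $n$, let $G_n=\{x\in K:\ip xn=h_K(n)\}$. Call $n$ {\em regular} if it is the outer normal at a regular point of $\partial K$.

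\begin{lemma}\label{lem:blinds}
Let $K$ and $E$ be convex bodies, let $n$ be a regular normal of $K$, and let $\eps>0$. There is a compact set $A$ such that
\[
\big|(G_n+E)\setminus(\partial K+A)\big|\le\eps,\qquad
\big|(\partial K+A)\setminus\big((G_n\cup G_{-n})+E+B_\eps\big)\big|\le\eps .
\]
\end{lemma}

\begin{proof}
The set $A$ will be a union of short parallel segments. We turn the segments gradually, so that they keep sweeping the same region with the part of $\partial K$ near $G_n$. Every part of $\partial K$ away from $G_n\cup G_{-n}$ will be almost tangent to them at some stage. We use the following consequence of the area formula. For a Borel set $\Sigma\subset\partial K$ and a vector $w$,
\begin{equation}\label{eq:sweep}
|\Sigma+[0,w]|\le\int_\Sigma|\ip{w}{u(x)}|\,d\HH^{d-1}(x),
\end{equation}
where $u(x)$ is the outer unit normal.

\medskip\noindent{\bf The directions.}
Write $u'$ for the component of $u$ orthogonal to $n$. By compactness, there is $\rho>0$ such that every boundary point having an outer unit normal $u$ with $|u'|\le\rho$ is within $\eps/3$ of $G_n\cup G_{-n}$. Choose a Lipschitz path $y:[0,1]\to n^\perp$ with $y(0)=0$, whose convex hull contains $n^\perp\cap B_{2/\rho}$. Put $w(s)=(1+s)n+y(s)$ and $M=\max|w(s)|$. Then:
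\begin{itemize}
\item[(i)] If $u$ is a unit vector with $|u'|>\rho$, then $\ip{w(s)}{u}=0$ for some $s$. Indeed, $\ip{y(s)}{u}$ takes values above $2$ and below $-2$.
\item[(ii)] There is an open neighborhood $U$ of $n$ in the unit sphere such that $\ip{w(s)}{u}>0$ and $\ip{w(s')-w(s)}{u}>0$ for all $u\in U$ and $s'>s$. This holds because $y$ is Lipschitz.
\end{itemize}
Let $\Omega$ be the set of boundary points all of whose outer unit normals lie in $U$. It is open in $\partial K$. It contains the relative interior of $G_n$, because a supporting hyperplane at a relative interior point contains all of $G_n$, and in particular a regular point of $G_n$.

\medskip\noindent{\bf The initial segments.}
Take a compact convex set $G$ in the relative interior of $G_n$ with $|(G_n+E)\setminus(G+E)|\le\eps$. Let $\Omega_0\subset\Omega$ be a compact neighborhood of $G$ in $\partial K$, and put $J=[-\eps n/3,\eps n/3]$. Lines parallel to $n$ cross $\partial K$ transversally near $G$, so $\Omega_0+J\supset G+B_\gamma$ for some $\gamma>0$. Let $A_0$ be the sum of $J$ and a finite $\gamma$-net of $E$. Then
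\[
G+E\subset\Omega_0+A_0,\qquad A_0\subset E+B_{\eps/3}.
\]
Write $A_0=Z_0+[0,\ell_0n]$ with $Z_0$ finite, and put $L=\ell_0\,\#Z_0$.

Choose $\eta>0$ with $\eta\,(L\HH^{d-1}(\partial K)+LM+1)\le\eps$. Let $\Sigma$ be the set of boundary points at distance more than $\eps/3$ from $G_n\cup G_{-n}$. Take $m$ large and put $w_j=w(j/m)$. By (i), every regular $x\in\Sigma$ satisfies $|\ip{w_j}{u(x)}|\le\eta$ for some $1\le j\le m$. By (C3) and inner regularity, we can partition $\Sigma$ into sets $\Sigma_1,\dots,\Sigma_m,\Sigma_*$ with the following properties. Each $\Sigma_j$ is compact, $|\ip{w_j}{u(x)}|\le\eta$ on $\Sigma_j$, and $\HH^{d-1}(\Sigma_*)\le\eta$. Also fix compact sets $\Omega_1,\dots,\Omega_m\subset\Omega$, with $\Omega_j$ a neighborhood of $\Omega_{j-1}$ in $\partial K$.

\medskip\noindent{\bf Turning the segments.}
For $j=1,\dots,m$ choose a large integer $N_j$, and define
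\[
\ell_j=\ell_{j-1}/N_j,\qquad Z_j=Z_{j-1}+\{i\ell_jw_{j-1}:0\le i<N_j\},\qquad A_j=Z_j+[0,\ell_jw_j].
\]
Note that $\ell_j\,\#Z_j\le L$, and that $A_j\subset A_{j-1}+B_{M\ell_j}$. We claim that if $N_j$ is large enough, then
\begin{equation}\label{eq:keep}
\Omega_{j-1}+A_{j-1}\subset\Omega_j+A_j.
\end{equation}
A point on the left has the form $p=x+z+s\ell_jw_{j-1}$, with $x\in\Omega_{j-1}$, $z\in Z_j$ and $s\in[0,1]$. By (ii), the point $p-z=x+s\ell_jw_{j-1}$ is not interior to $K$. On the other hand,
\[
p-z-\ell_jw_j=x-\ell_jv,\qquad\text{where } v=(w_j-w_{j-1})+(1-s)w_{j-1}.
\]
By (ii), $v$ has positive inner product with every outer normal at $x$. So $x-tv\in\operatorname{int}K$ for all small $t>0$. By convexity of $K$ and compactness of $\Omega_{j-1}\times[0,1]$, one bound on $t$ serves all $x$ and $s$. Thus, for large $N_j$, the segment from $p-z$ to $p-z-\ell_jw_j$ meets $\partial K$. It does so within $O(\ell_j)$ of $x$, hence in $\Omega_j$. This proves~(\ref{eq:keep}).

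By~(\ref{eq:sweep}), $|\Sigma_j+A_j|\le\eta L\HH^{d-1}(\Sigma_j)$. The set $\Sigma_j+A_j$ is compact, so its small neighborhoods have almost the same volume. Choosing $N_1,N_2,\dots$ successively large enough, we can therefore ensure that $A=A_m$ satisfies
\[
A\subset A_0+B_{\eps/3},\qquad |\Sigma_j+A|\le\eta L\HH^{d-1}(\Sigma_j)+\eta/m\quad(1\le j\le m).
\]
Also $|\Sigma_*+A|\le\eta LM$ by~(\ref{eq:sweep}). Altogether $|\Sigma+A|\le\eps$. Since
\[
(\partial K\setminus\Sigma)+A\subset(G_n\cup G_{-n})+E+B_\eps,
\]
the second inequality of the lemma holds. The first holds because $G+E\subset\partial K+A$ by~(\ref{eq:keep}).
\end{proof}

\section{The Main Theorem}
\begin{theorem}\label{thm:main}
A convex body $K\subset\R^d$ satisfies $\alpha^\circ(K)=1$ if and only if it tiles $\R^d$ by translations.
\end{theorem}
\begin{proof}
The case $d=1$ is trivial. If $K$ tiles, it has a lattice tiling by (C4), and Lemma~\ref{lem:cover} gives $\alpha^\circ(K)=1$. Conversely, let $K$ be incompressible. By Lemma~\ref{lem:symmetric} we may assume that $K=-K$. By Theorem~\ref{thm:polytope}, it remains to show that $K$ is a polytope.

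Suppose that it is not. The idea is to take two nearby faces and move thickened copies of them into $K$, keeping them disjoint. The same translations force the copies of the two opposite faces to overlap. More volume is then swept inside $K$ than outside.

\medskip\noindent{\bf Two nearby faces.}
Put $\eta=1/(4d\cdot72^d)$, and choose $\rho>0$ with $B_{16\rho}\subset\eta K$. There are infinitely many regular normals. Otherwise, by (C3), finitely many supporting hyperplanes would cover $\partial K$, and $K$ would be a polytope. The compact convex subsets of $K$ form a compact space in the Hausdorff metric. Hence there are regular normals $n_1\ne n_2$ whose faces $G_1,G_2$ are at Hausdorff distance at most $\rho$. Put
\[
a=\frac{n_1-n_2}{|n_1-n_2|},\qquad \varphi(x)=\ip ax-\frac{h_K(n_1)-h_K(n_2)}{|n_1-n_2|}.
\]
Then $\varphi\ge0$ on $G_1$ and $\varphi\le0$ on $G_2$, with strict inequalities at regular points. So $w=\max_{G_1\cup G_2}|\varphi|$ is positive. Exchanging the indices if necessary, assume that $w=\varphi(x_1)$ with $x_1\in G_1$. Choose $x_2\in G_2$ with $|x_1-x_2|\le\rho$. Then $w\le\ip a{x_1-x_2}\le\rho$. Define
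\[
E=\{x:|x|\le2\rho,\ |\ip ax|\le2w\},\qquad H_i=G_i+2E,\qquad v=|G_1+E| .
\]
The body $E$ is symmetric, and it contains $2wa$ and $x_1-x_2$. Moreover, $G_1\subset G_2+E$ and $G_2\subset G_1+E$. In particular, $G_1+E\subset H_1\cap H_2$.

\medskip\noindent{\bf An asymmetric overlap.}
Let $p_1=x_1+4wa\in H_1$ and $p_2=x_2-4wa\in H_2$, and put $z=\frac89(p_1-p_2)$. Then $z\in5E$ and $\ip az\ge8w$. Since $\varphi\ge-4w$ on $H_1$ and $\varphi\le4w$ on $H_2$,
\[
|H_1\cap(H_2-z)|=0 .
\]
On the other hand, the set $\frac19(G_1+E)+\frac89p_1=\frac19(G_1+E)+\frac89p_2+z$ lies in both $H_1$ and $H_2+z$, by convexity. Hence
\[
|H_1\cap(H_2+z)|\ge9^{-d}v .
\]
Put $b=-\eta x_1$, $E_1=2E+b$ and $E_2=2E+b-z$. Consider the compact sets
\begin{align*}
O^+&=(G_1+E_1)\cup(G_2+E_2)=b+\big(H_1\cup(H_2-z)\big),\\
O^-&=(-G_1+E_1)\cup(-G_2+E_2)=b-\big(H_1\cup(H_2+z)\big).
\end{align*}
The two overlap estimates give
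\begin{equation}\label{eq:gain}
|O^+|-|O^-|\ge9^{-d}v .
\end{equation}

\medskip\noindent{\bf Almost all of $O^+$ lies in $K$.}
We have $O^+\subset C+b$, where $C=G_1+8E$. This convex body lies in a translate of $8(G_1+E)$, so $|C|\le8^dv$. Since $x_1\in C$, we have $(1-\eta)C\subset C+b$. Since $8E\subset\eta K$, we also have $(1-\eta)C\subset(1-\eta)(1+\eta)K\subset K$. Therefore
\begin{equation}\label{eq:loss}
|O^+\setminus K|\le\big(1-(1-\eta)^d\big)|C|\le d\eta\,8^dv=\tfrac14\,9^{-d}v .
\end{equation}

\medskip\noindent{\bf The contradiction.}
Apply Lemma~\ref{lem:blinds} to $(n_1,E_1)$ and to $(n_2,E_2)$, noting that $G_{-n_i}=-G_i$. Let $A$ be the union of the two resulting sets. Then
\begin{align*}
|(\partial K+A)\cap K|&\ge|O^+\cap K|-2\eps,\\
|(\partial K+A)\setminus K|&\le\big|\big((O^+\cup O^-)+B_\eps\big)\setminus K\big|+2\eps .
\end{align*}
Use Lemma~\ref{lem:union} and let $\eps\to0$. This gives $|O^+\cap K|\le|O^+\setminus K|+|O^-|$, that is,
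\[
|O^+|-|O^-|\le2\,|O^+\setminus K| .
\]
This contradicts~(\ref{eq:gain}) and~(\ref{eq:loss}). Hence $K$ is a polytope.
\end{proof}

Two questions are left unanswered here. Is $\alpha^\circ(K)$ bounded away from $1$ over all convex bodies in $\R^d$ that do not tile? Does every convex body of positive odd volume admit a periodic odd cover? Theorem~\ref{thm:converse} answers the second question affirmatively for polytopes without parallel edges.

\begin{thebibliography}{99}

\bibitem{CP} A.~Carmel, R.~Pinchasi, \emph{Some notes about the odd area of unit discs centered at points on a circle}, Australas. J. Combin. {\bf 87} (2023), 148--159.

\bibitem{CC} A.~Chang, M.~Cs\"ornyei, \emph{The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets}, Proc. London Math. Soc. {\bf 118} (2019), 1084--1114.

\bibitem{CDK} A.~Chang, G.~Dosidis, J.~Kim, \emph{Nikodym sets and maximal functions associated with spheres}, arXiv:2210.08320.

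\bibitem{D} R.\,O.~Davies, \emph{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. {\bf 48} (1952), 215--232.

\bibitem{F} K.\,J.~Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. {\bf 53} (1986), 48--64.

\bibitem{LL} N.~Lev, B.~Liu, \emph{Multi-tiling and equidecomposability of polytopes by lattice translates}, Bull. London Math. Soc. {\bf 51} (2019), 1079--1098.

\bibitem{LM} N.~Lev, M.~Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. {\bf 228} (2022), 385--420.

\bibitem{M} P.~McMullen, \emph{Convex bodies which tile space by translation}, Mathematika {\bf 27} (1980), 113--121.

\bibitem{OPP} A.~Oren, I.~Pak, R.~Pinchasi, \emph{On the odd area of planar sets}, Discrete Comput. Geom. {\bf 55} (2016), 715--724.

\bibitem{P14} R.~Pinchasi, \emph{Points covered an odd number of times by translates}, Amer. Math. Monthly {\bf 121} (2014), 632--636.

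\bibitem{P23} R.~Pinchasi, \emph{On the odd area of the unit disc}, Israel J. Math. {\bf 256} (2023), 619--637.

\bibitem{PR} R.~Pinchasi, Y.~Rabinovich, \emph{Rational polygons: odd compression ratio and odd plane coverings}, in: A Journey through Discrete Mathematics, Springer, 2017, 693--710.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{St} S.~Steinerberger, \emph{A remark on the odd area of unit disks}, arXiv:2606.08337.

\bibitem{V} B.\,A.~Venkov, \emph{On a class of Euclidean polyhedra}, Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him. {\bf 9} (1954), 11--31.

\end{thebibliography}
\end{document}
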